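\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\TNS}{\operatorname{TNS}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title{Dimension problem for tensor networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph with a bond dimension on each edge and a physical dimension on each vertex defines a variety of tensors, the tensor network variety. The dimension problem asks how many of the parameters of the network are effective. We solve it on every graph, for all bond and physical dimensions outside a set of logarithmic density zero. The answer is an exact formula: one contracts the minimum cut around each vertex, and counts the parameters of the contracted network modulo its gauge group. The only hypothesis is that each of these cuts is smaller than its competitors by an explicit factor, which is polylogarithmic on a fixed graph. If the minimum cuts are the vertices themselves, with twice this margin, and all physical dimensions are at least two, then a general network is moreover determined by its tensor up to gauge. No injectivity of the local tensors or of blocks of them is assumed.
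\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Tensor networks represent a large tensor as a contraction of small ones along the edges of a graph. They include matrix product states, tensor rings and projected entangled pair states (PEPS). Their study as algebraic varieties goes back to Landsberg, Qi and Ye \cite{lqy}; see also \cite{yl,bdg,bg}.

Let $\Gamma$ be a simple graph on $V=\{1,\dots,N\}$, $N\ge2$. A \emph{format} $(\mathbf m,\mathbf n)$ assigns a bond dimension $m_{vw}\geq1$ to each edge and a physical dimension $n_v\ge1$ to each vertex. We put $m_{vw}=1$ if $v\ne w$ are not adjacent. A network of this format has at each vertex $v$ a tensor $A_v$ with one leg of size $n_v$ and legs of sizes $m_{vw}$. Contracting the bonds gives a tensor $\Phi(A)\in\C^{n_1}\otimes\dots\otimes\C^{n_N}$. The \emph{tensor network variety} $\TNS(\mathbf m,\mathbf n)$ is the Zariski closure of the image of $\Phi$.

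For $N=2$ the map $\Phi$ is a matrix product, and the variety consists of the $n_1\times n_2$ matrices of rank at most $m=m_{12}$. If $m\le\min\{n_1,n_2\}$, its dimension is $n_1m+n_2m-m^2$, and the two factors of a general element are unique up to a change of basis on the bond. Otherwise its dimension is $n_1n_2$. On an arbitrary graph, subtracting the changes of basis and the rescalings from the number of entries gives
\begin{equation}\label{eq:edim}
\edim(\mathbf m,\mathbf n):=\sum_{v}n_v\prod_{w\ne v}m_{vw}-\sum_{v<w}(m_{vw}^2-1)-(N-1).
\end{equation}
The \emph{dimension problem} is the following question:
\[
\textit{what is the dimension of }\TNS(\mathbf m,\mathbf n)\textit{, and when is it given by this count?}
\]

Bernardi, De Lazzari and Gesmundo \cite{bdg} proved a general upper bound. They showed that it is attained in the supercritical range, where $n_v\ge\prod_wm_{vw}$ for all $v$; supercritical paths and cycles were treated in \cite{yl}. They expected the smaller of \eqref{eq:edim} and $\prod_vn_v$ to be the answer in most cases, and posed the problem of finding lower bounds. Below the supercritical range, the answer is known for paths \cite{hmov}, and Bernardi and Gesmundo \cite{bg} found it for triangles with one physical dimension equal to two. It can also be deduced from the fundamental theorem for normal networks \cite{mgpsc} when the vertices can be grouped suitably into injective blocks; Cheng \cite{cheng} does this for several families. That method needs small bonds. On an $L\times L$ torus with $n_v=2$ it needs $m=2^{O(L)}$, although \eqref{eq:edim} stays below the dimension of the ambient space until $m$ is about $2^{L^2/4}$.

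In this article we answer the question in terms of minimum cuts. The \emph{capacity} of a nonempty set $S\subseteq V$ is
\[
c(S):=\prod_{v\in S}n_v\prod_{v\in S,\ w\in V\setminus S}m_{vw}.
\]
Thus $c(v):=c(\{v\})$ is the number of entries of $A_v$, and $c(V)$ is the dimension of the ambient space. For $K>1$, we call a format \emph{$K$-separated} if every vertex $v$ lies in a set $S_v\subseteq V$ such that
\[
c(S)\ge K\,c(S_v)\quad\text{for all }S\text{ with }v\in S\subseteq V,\ S\neq S_v .
\]
The margin that we need is the following one, where logarithms are natural:
\begin{equation}\label{eq:K}
K(N,P):=\exp\Big(\min\big\{N\lambda,\ 2\lambda+\sqrt{2\lambda\log P}\big\}\Big),\qquad
\lambda:=3\log(3Nq),\qquad q:=\lceil\log(2N^2P)\rceil .
\end{equation}
It is nondecreasing in $N$ and $P$. It is $(\log P)^{O(1)}$ for fixed $N$, and it is $P^{o(1)}$ as long as $N=P^{o(1)}$.

\begin{theorem}[Minimum Cut Theorem]\label{thm:main}
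Suppose that $(\mathbf m,\mathbf n)$ is $K(N,P)$-separated, where $P\ge c(S_v)$ for all $v$. Then the maximal sets $V_1,\dots,V_p$ among the $S_v$ form a partition of $V$, and
\[
\dim\TNS(\mathbf m,\mathbf n)=\sum_{i=1}^pc(V_i)-\sum_{i<j}(\mu_{ij}^2-1)-(p-1),
\qquad \mu_{ij}:=\prod_{v\in V_i,\ w\in V_j}m_{vw}.
\]
On every fixed graph, the formats to which this applies have logarithmic density one.
\end{theorem}

\begin{proof}
The partition is obtained in Lemma~\ref{lem:partition}. By Proposition~\ref{prop:contract}, contracting its parts does not change the variety. This gives the formula for $p=1$. For $p\ge2$, Proposition~\ref{prop:regular} applies to the contracted format. The last assertion is Proposition~\ref{prop:density}.
\end{proof}

\begin{theorem}[Uniqueness Theorem]\label{thm:unique}
Let $n_v\geq 2$ and $c(v)\le P$ for all $v$. Suppose that $c(S)\ge 2K(N,P)\,c(v)$ whenever $\{v\}\subsetneq S\subseteq V$. Then, for a general network $A$, every network $A'$ of the same format with $\Phi(A')=\Phi(A)$ is a gauge transform of $A$.
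\end{theorem}

\begin{proof}
Lowering one physical dimension by one divides each ratio $c(S)/c(v)$ by at most two. Hence Proposition~\ref{prop:regular} provides the hypotheses of Proposition~\ref{prop:unique}.
\end{proof}

The two values expected in \cite{bdg} are the cases $p=N$ and $p=1$ of Theorem~\ref{thm:main}. The intermediate cases occur as well, and the dimension can then be far below both values (cf.\ Example~\ref{ex:clusters}). For PEPS on a torus, the two theorems hold up to $m=2^{(1/4-\varepsilon)L^2}$, and the constant $1/4$ is optimal (cf.\ Section~\ref{sec:constant}). Theorem~\ref{thm:main} does not cover formats in which two minimum cuts are nearly tied; we return to these in Section~\ref{sec:remarks}, where we also prove the conjecture of \cite{bdg} on bond dimension two for all cycles of length at least five.

We bound the dimension from below by the rank of the Jacobian matrix of $\Phi$ at one point, which we choose at random. The expansion of moments of Gaussian networks over permutations, and its control by minimum cuts, come from Hastings \cite{hastings} and Hayden et al.\ \cite{hnqtwy}; sums with three boundary permutations appear in the study of negativity \cite{knr}. These works concern flattenings and reduced states of the contracted tensor. Here the expansion is applied to all blocks of the Gram matrix of the Jacobian, after the part due to the gauge group has been removed. We estimate the remainder in operator norm, which yields the exact rank.

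\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor networks}
It is convenient to add a \emph{root} $o$ and to put $m_{vo}:=n_v$. The elements of $V\cup\{o\}$ are called nodes. For a node $x$ let
\[
\A_x:=\bigotimes_{y\ne x}\C^{m_{xy}},
\]
with the standard Hermitian product, antilinear in the first argument. Then $\Phi:\A:=\bigoplus_{v\in V}\A_v\to\A_o$ is multilinear. Its differential at $A$ is
\[
d\Phi_A(B)=\sum_{v\in V}D_vB_v,\qquad D_vB_v:=\Phi(A_1,\dots,B_v,\dots,A_N).
\]
For weights $u_{xy}$ on the unordered pairs of nodes and $S\subseteq V$, we write $u(S)$ for the sum of the $u_{xy}$ with $x\in S$ and $y\notin S$. In particular, the weights $\ell_{xy}:=\log m_{xy}\geq0$ give $\ell(S)=\log c(S)$.

The \emph{gauge group} is
\[
\G:=\G_0\times\mathbb T,\qquad \G_0:=\prod_{v<w}\operatorname{SL}(m_{vw}),\qquad
\mathbb T:=\Big\{t\in(\C^*)^V:\prod_vt_v=1\Big\}.
\]
An element $g\in\operatorname{SL}(m_{vw})$ acts by $g$ on the leg $vw$ of $A_v$ and by $g^{-\mathsf T}$ on the leg $vw$ of $A_w$, while $t$ multiplies $A_v$ by $t_v$. The map $\Phi$ is constant on orbits, and $\edim=\dim\A-\dim\G$. We denote the Lie algebra of $\G$ by $\mathfrak g$.

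For $w\in V$ put $W_w:=\bigotimes_{v\in V\setminus\{w\}}\C^{m_{vw}}$ and $M_w:=\dim W_w$. The tensor $A_w$ consists of slices $A_w^1,\dots,A_w^{n_w}\in W_w$. The other tensors define a linear map $E_w:W_w\to\bigotimes_{v\ne w}\C^{n_v}$ such that
\begin{equation}\label{eq:env}
\Phi(A)=\sum_j\mathbf e_j\otimes E_wA_w^j,\qquad D_w=I\otimes E_w .
\end{equation}

\subsection{Algebraic geometry and combinatorics}\label{sec:facts}
A property holds for a \emph{general} point if it holds on a dense Zariski open set. For a permutation $\pi$ of $Q$ points, $|\pi|$ is $Q$ minus the number of cycles of $\pi$. We use the following known facts.
\begin{enumerate}[(F1)]
\item Let $\Phi$ be a polynomial map between complex vector spaces, and let $\mathcal X$ be the closure of its image. The rank of $d\Phi$ is everywhere at most $\dim\mathcal X$. For general $A$, the point $\Phi(A)$ is smooth on $\mathcal X$, with tangent space $\im d\Phi_A$. A given dense open subset of the source meets every irreducible component of a general fibre \cite{harris}.
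\item If a connected semisimple group acts linearly on a complex vector space and the stabilizer of a general point is finite, then the orbit of a general point is closed (Popov \cite{popov}).
\item The function $d(\pi,\tau):=|\pi^{-1}\tau|$ is a metric, $\pi$ moves at most $2|\pi|$ points, the sign of $\pi$ is $(-1)^{|\pi|}$, and $\sum_\pi z^{|\pi|}=\prod_{j=0}^{Q-1}(1+jz)$.
\item If $\pi$ and $\tau$ generate a transitive group, then $|\pi|+|\tau|+d(\pi,\tau)\ge2Q-2$. This follows from the Riemann--Hurwitz formula \cite{lz}.
\item A $2h$-edge-connected multigraph has $h$ edge-disjoint spanning trees (Tutte \cite{tutte}, Nash-Williams \cite{nw}).
\end{enumerate}

\subsection{Regular formats}

\begin{definition}\label{def:regular}
A format is \emph{regular} if the following hold for general $A$.
\begin{enumerate}[\rm(R1)]
\item Every $D_v$ is injective.
\item The map $\mathfrak g\to\A$, $\xi\mapsto\xi A$, is injective.
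\item $\ker d\Phi_A=\mathfrak gA$.
\end{enumerate}
\end{definition}

By (F1), a regular format has $\dim\TNS=\edim$. Since $\mathfrak gA\subseteq\ker d\Phi_A$, condition (R3) follows from (R2) as soon as $d\Phi$ has rank at least $\edim$ at one point.

\begin{proposition}[Necessary condition]\label{prop:necessary}
In a regular format, $c(S)\ge c(v)$ whenever $v\in S\subseteq V$.
\end{proposition}

\begin{proof}
Contracting the bonds inside $S$ first, we factor $D_v$ through a space of dimension $c(S)$.
\end{proof}

Section~\ref{sec:stable} shows that this condition is also sufficient, up to the factor $K(N,P)$. We first dispose of (R2). Finiteness of the stabilizer is established in \cite{bdg} in a wide range of cases; a direct count is enough for us.

\begin{lemma}\label{lem:free}
Suppose that
\begin{equation}\label{eq:thin}
c(v)\ge2Nm_{vw}^2\quad\text{for all distinct }v,w\in V.
\end{equation}
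Then {\rm(R2)} holds, and the $\G$-orbit of a general point of $\A$ is closed.
\end{lemma}

\begin{proof}
Fix $v$. We claim that no nonzero $\xi=(z,(X_w))\in\C\oplus\bigoplus_{w\ne v}\mathfrak{sl}(m_{vw})$ annihilates a general $A_v$, where $z$ acts as a scalar and $X_w$ acts on the leg $vw$. Put $r_w:=\min_{\zeta\in\C}\operatorname{rank}(X_w-\zeta I)$. If all $r_w$ vanish, then $\xi$ is a nonzero scalar and its kernel is zero. Otherwise fix the numbers $r_w$, and let $s:=\max_wr_wm_{vw}\ge1$ be attained at $w$. The corresponding points $[\xi]$ of projective space form a set of dimension at most $2(N-1)s$. Each such $\xi$ acts as $X_w\otimes I+I\otimes X'$ for some matrix $X'$. Triangularizing $X'$ makes this operator block triangular, with $c(v)/m_{vw}$ diagonal blocks of the form $X_w-\zeta I$. Its rank is therefore at least $r_wc(v)/m_{vw}\ge2Ns$. Hence the pairs $([\xi],A_v)$ with $\xi A_v=0$ form a set of dimension at most $c(v)-2s$. This proves the claim, and (R2) follows.

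Let $A$ be general. By the claim and (F2), the orbit $\G_0A$ and all orbits $\G_0A_v$ are closed. As $A_v\neq 0$, there is a homogeneous $\G_0$-invariant polynomial $f_v$ on $\A_v$ of positive degree with $f_v(A_v)\ne0$. Suppose that $(g^{(j)},t^{(j)})A\to A'$. Applying $f_v$ shows that each sequence $t_v^{(j)}$ is bounded. Since $\prod_vt^{(j)}_v=1$, a subsequence converges to some $t\in\mathbb T$. Along it $g^{(j)}A\to t^{-1}A'$, so $A'\in\G A$. Thus the constructible set $\G A$ is closed in the Euclidean topology, and hence in the Zariski topology.
\end{proof}

\begin{lemma}\label{lem:monotone}
If one physical dimension $n_w$ of a regular format is increased by one, then the new format is regular. Moreover, for general $A$ in the new format,
\begin{equation}\label{eq:recover}
\im E_w=\{y:\ \C^{n_w+1}\otimes y\subseteq\im d\Phi_A\}.
\end{equation}
\end{lemma}

\begin{proof}
Let a bar denote deletion of the last slice at $w$. If $A$ is general, so is $\bar A$, and (R1) and (R2) for $\bar A$ imply the same for $A$. Suppose that $d\Phi_A(B)=\mathbf e_{n_w+1}\otimes y$. Then $d\Phi_{\bar A}(\bar B)=0$, so $\bar B=\xi\bar A$ with $\xi\in\mathfrak g$. The vector $B-\xi A$ vanishes outside the last slice at $w$. Calling this slice $b$, we get $y=E_wb$ from \eqref{eq:env}. This proves the inclusion $\supseteq$ in \eqref{eq:recover}, and the other one is clear. If $y=0$, then $b=0$ because $E_w$ is injective. This proves (R3).
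\end{proof}

\section{Networks with stable vertices}\label{sec:stable}

\subsection{Basics}
In this section we fix $P\geq1$, take $q$ and $\lambda$ from \eqref{eq:K}, and put $\sigma:=\log K(N,P)$. Note that $\sigma\ge2\lambda$. A vertex $v$ is called \emph{stable} if
\[
c(v)\le P\qquad\text{and}\qquad \ell(S)\ge\ell(v)+\sigma\ \text{ whenever }\{v\}\subsetneq S\subseteq V .
\]

Let the entries of $A$ be independent standard complex Gaussian variables. Let $Z$ be the product of the $m_{xy}$ over all pairs of nodes. For $v,w\in V$, possibly equal, define
\[
U_v:=\sqrt{c(v)/Z}\;D_v,\qquad G_{vw}:=U_v^*U_w,\qquad
H_{vw}:=\E[G_{vw}\mid A_v,A_w],\qquad Y_{vw}:=G_{vw}-H_{vw}.
\]
An entry of $G_{vw}$ is a contraction of two copies of the network, one of them conjugated. Averaging over $A_x$ identifies the indices of the two copies on all legs at $x$, and the Hermitian product of $\A_o$ does the same at $o$. Hence, in $H_{vw}$, each pair of nodes $xy$ disjoint from $\{v,w\}$ contributes a factor $m_{xy}$. It follows that $H_{vv}=I$, and that for $v\ne w$
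\begin{equation}\label{eq:H}
\langle B_v,H_{vw}B_w\rangle=\frac{m_{vw}}{\sqrt{c(v)c(w)}}\sum_{a,b=1}^{m_{vw}}
\langle B_{v,a},A_{v,b}\rangle\,\langle A_{w,a},B_{w,b}\rangle .
\end{equation}
Here the subscripts $a,b$ denote slices along the leg $vw$. Our goal is to show that all $Y_{vw}$ are small. The simplest case indicates why stability is the relevant hypothesis.

\begin{example}
For $v=w$, the expansion in Lemma~\ref{lem:wick} below, with $q=1$, reads
\[
\frac1{c(v)}\,\E\tr Y_{vv}^2=\sum_{\{v\}\subsetneq S\subseteq V}\frac{c(v)}{c(S)} .
\]
If the right side is small, then most eigenvalues of $G_{vv}$ are typically close to one. To control all of them, we need moments of order about $\log P$.
\end{example}

\subsection{Moments of the Gram matrix}
Fix $v,w\in V$, possibly equal, and put $R:=V\setminus\{v,w\}$. Let $\Pi$ be the set of families $(\pi_x)_{x\in V\cup\{o\}}$ of permutations of $\mathbb Z/2q\mathbb Z$ such that
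\begin{enumerate}[(P1)]
\item $\pi_o$ is the identity;
\item $\pi_v(i)=i+1$ for even $i$, and $\pi_w(i)=i+1$ for odd $i$;
\item every $i$ is moved by $\pi_x$ for at least one $x\in R$.
\end{enumerate}
For such a family we write $d_{xy}:=d(\pi_x,\pi_y)$.

\begin{lemma}\label{lem:wick}
For every integer $q\ge1$,
\[
\E\tr(Y_{vw}Y_{vw}^*)^q=\big(c(v)c(w)\big)^q\sum_{\Pi}\exp\Big(-\sum_{xy}\ell_{xy}d_{xy}\Big).
\]
\end{lemma}

\begin{proof}
Put $v_i:=v$ for odd $i$ and $v_i:=w$ for even $i$. Since $Y_{vw}^*=Y_{wv}$, the trace is that of $\prod_{i=1}^{2q}Y_{v_iv_{i+1}}$. Consider first the product of the $G_{v_iv_{i+1}}$. Its $i$th factor consists of a plain copy of the network with the tensor at $v_{i+1}$ removed, and a conjugated copy with the tensor at $v_i$ removed. The Hermitian product joins plain copy $i$ to conjugated copy $i$ at the node $o$. The matrix product and the trace join plain copy $i$ to conjugated copy $i+1$ at the node $v_{i+1}$. By Wick's formula, the expectation is the sum over all ways of joining, at each vertex $x$, the plain occurrences of $A_x$ bijectively to the conjugated ones.

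Let $\pi_x(i)$ be the conjugated copy joined to plain copy $i$ at $x$. The resulting families are exactly those satisfying (P1) and (P2). Summing over the indices on a pair $xy$ gives one factor $m_{xy}$ for each cycle of $\pi_x^{-1}\pi_y$, that is, $m_{xy}^{2q-d_{xy}}$. The normalizations contribute $(c(v)c(w))^qZ^{-2q}$. So we obtain the stated sum without condition (P3).

Replacing the $i$th factor by $H_{v_iv_{i+1}}$ restricts the sum to the families with $\pi_x(i)=i$ for all $x\in R$. The same holds for any set of factors. Expanding the product of the differences $G-H$, we obtain (P3) by inclusion and exclusion.
\end{proof}

We split $\ell$ into two parts. The first will cancel the factor $(c(v)c(w))^q$, and the second will make the sum over $\Pi$ small.

\begin{lemma}\label{lem:balls}
Let $\ell(v)\ge\ell(w)$. Let $\ell'_{xy}\ge0$ be weights such that $\ell'(S)\ge\ell(v)$ for $v\in S\subseteq V$, and $\ell'(S)\ge\ell(w)$ for $w\in S\subseteq V$. Then every family in $\Pi$ satisfies
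\[
\sum_{xy}\ell'_{xy}d_{xy}\ge q\,\ell(v)+(q-1)\,\ell(w).
\]
\end{lemma}

\begin{proof}
Define $\alpha,\beta,\rho$ by
\[
\alpha+\beta=d_{vw},\qquad \alpha+\rho=d_{vo},\qquad \beta+\rho=d_{wo}.
\]
They are nonnegative by the triangle inequality, and they are integers because $d_{vw}+d_{vo}+d_{wo}$ is even. By (P2), $\pi_v$ has no fixed point, and $\pi_v,\pi_w$ generate a transitive group. Hence (F3) and (F4) give
\begin{equation}\label{eq:abr}
\alpha+\rho\ge q,\qquad \alpha+\beta+\rho\ge2q-1 .
\end{equation}
Consider the following functions on the nodes:
\[
f_1(x):=\max\{\alpha-d_{xv},0\},\qquad f_2(x):=\max\{\beta-d_{xw},0\},\qquad f_3(x):=\max\{\rho-d_{xo},0\}.
\]
By the triangle inequality, at most one of them is positive at each node. We claim that
\begin{equation}\label{eq:lip}
\sum_{k=1}^3|f_k(x)-f_k(y)|\le d_{xy}.
\end{equation}
This is clear if at most one of the functions is nonzero on $\{x,y\}$. If, say, $f_1(x)>0$ and $f_2(y)>0$, then the left side is $d_{vw}-d_{xv}-d_{yw}\le d_{xy}$. The other cases are the same.

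The sets $\{f_1\ge j\}$ for $1\le j\le\alpha$ and $\{f_3<j\}$ for $1\le j\le\rho$ contain $v$ and not $o$. The sets $\{f_2\ge j\}$ for $1\le j\le\beta$ contain $w$ and not $o$. The left side of \eqref{eq:lip} counts how many of these sets separate $x$ from $y$. Multiplying by $\ell'_{xy}$ and summing, we get
\[
\sum_{xy}\ell'_{xy}d_{xy}\ge(\alpha+\rho)\ell(v)+\beta\ell(w)
=(\alpha+\rho)\big(\ell(v)-\ell(w)\big)+(\alpha+\beta+\rho)\ell(w).
\]
The result now follows from \eqref{eq:abr}.
\end{proof}

\begin{lemma}\label{lem:trees}
Let $v$ and $w$ be stable and $R\ne\emptyset$. There is a random spanning tree $T$ of the complete graph on $R\cup\{o\}$ such that the weights
\[
\ell'_{xy}:=\ell_{xy}-u_{xy},\qquad u_{xy}:=\lambda\Pr(xy\in T),
\]
are nonnegative and satisfy $\ell'(S)\ge\ell(v)$ for $v\in S\subseteq V$, and $\ell'(S)\ge\ell(w)$ for $w\in S\subseteq V$.
\end{lemma}

\begin{proof}
Let $\emptyset\ne J\subseteq R$. Let $a$, $b_v$ and $b_w$ be the total $\ell$-weights of the pairs joining $J$ to $(R\cup\{o\})\setminus J$, to $v$ and to $w$, respectively. If $v\ne w$, stability applied to $J\cup\{v\}$ and $J\cup\{w\}$ gives $a+b_w-b_v\ge\sigma$ and $a+b_v-b_w\ge\sigma$. If $v=w$, it gives $a-b_v\ge\sigma$. In both cases $a\ge\sigma$. So every cut of the complete graph on $R\cup\{o\}$ has weight at least $\sigma$.

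For a positive integer $h$, replace each edge $xy$ of this graph by $\lceil2h\ell_{xy}/\sigma\rceil$ parallel edges. By (F5) the resulting multigraph has $h$ edge-disjoint spanning trees. Choose one of them uniformly, and let $h\to\infty$ along a subsequence on which the distributions converge. We obtain a random spanning tree with $\Pr(xy\in T)\le2\ell_{xy}/\sigma$. Thus $u_{xy}\le\theta\ell_{xy}$ with $\theta:=2\lambda/\sigma\le1$, and $\ell'\ge0$.

By symmetry it remains to treat the sets $S\ni v$. As $T$ avoids $v$, we have $\ell'(\{v\})=\ell(v)$. Let $S\supsetneq\{v\}$, so that $\ell(S)\ge\ell(v)+\sigma$. If $\sigma=N\lambda$, then $u(S)\le\sigma$ because $T$ has fewer than $N$ edges, and we are done. If $\sigma=2\lambda+\sqrt{2\lambda\log P}$, then $\sigma(\sigma-2\lambda)\ge2\lambda\log P\ge2\lambda\ell(v)$, and therefore
\[
\ell'(S)\ge(1-\theta)\big(\ell(v)+\sigma\big)=\ell(v)+\frac{\sigma(\sigma-2\lambda)-2\lambda\ell(v)}{\sigma}\ge\ell(v).\qedhere
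\]
\end{proof}

\begin{proposition}\label{prop:norm}
If $v$ and $w$ are stable, possibly equal, then the operator norm of $Y_{vw}$ satisfies
\[
\Pr\big(\|Y_{vw}\|\ge1/N\big)\le\frac1{2N^2}.
\]
In particular, if $v$ is stable, then $D_v$ is injective for general $A$.
\end{proposition}

\begin{proof}
If $R=\emptyset$, then $Y_{vw}=0$. Otherwise we may assume $\ell(v)\ge\ell(w)$, since $Y_{wv}=Y_{vw}^*$. Take $T$ from Lemma~\ref{lem:trees}, and put $d(T):=\sum_{xy\in T}d_{xy}$. Then $\sum_{xy}u_{xy}d_{xy}=\lambda\,\E_Td(T)$. Lemmas~\ref{lem:wick} and \ref{lem:balls} and Jensen's inequality give
\[
\E\|Y_{vw}\|^{2q}\le c(w)\sum_\Pi e^{-\lambda\E_Td(T)}\le P\;\E_T\sum_\Pi e^{-\lambda d(T)} .
\]

Fix a tree $T$. By (P1) and (P3), for each $i$ there is an edge $xy$ of $T$ with $\pi_x(i)\ne\pi_y(i)$. One edge accounts for at most $2d_{xy}$ values of $i$, so $d(T)\ge q$. Write
\[
e^\lambda=27N^3q^3=\Lambda_1\Lambda_2,\qquad \Lambda_1:=\tfrac{27}2N^2q^2,\qquad\Lambda_2:=2Nq .
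\]
Then $e^{-\lambda d(T)}\le\Lambda_1^{-q}\Lambda_2^{-d(T)}$. By (P2), there are at most $(q!)^2\le q^{2q}$ choices for $(\pi_v,\pi_w)$. We sum $\Lambda_2^{-d(T)}$ over all $(\pi_x)_{x\in R}$ by removing leaves other than $o$ one at a time. By (F3), each leaf contributes the factor
\[
\sum_\pi\Lambda_2^{-|\pi|}=\prod_{j=0}^{2q-1}\Big(1+\frac j{\Lambda_2}\Big)\le e^{2q^2/\Lambda_2}=e^{q/N}.
\]
Since $|R|\le N$ and $e^2<27/2$, we conclude that
\[
\E\|Y_{vw}\|^{2q}\le P\Big(\frac{eq^2}{\Lambda_1}\Big)^q\le Pe^{-q}N^{-2q}\le\frac{N^{-2q}}{2N^2}.
\]
Markov's inequality gives the first assertion. For $v=w$ it shows that $G_{vv}=I+Y_{vv}$ is invertible at some point. So $D_v$ is injective there, and hence at a general point.
\end{proof}

\subsection{The rank of the Jacobian matrix}

\begin{proposition}[Sufficient condition]\label{prop:regular}
If all vertices are stable, then the format is regular and satisfies \eqref{eq:thin}. In particular, $\dim\TNS(\mathbf m,\mathbf n)=\edim(\mathbf m,\mathbf n)$.
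\end{proposition}

\begin{proof}
For $v\ne w$ we have $c(v)c(w)/m_{vw}^2=c(\{v,w\})\ge e^\sigma c(w)$, and $e^\sigma\ge2N$. This gives \eqref{eq:thin}, and (R2) follows from Lemma~\ref{lem:free}. Condition (R1) is contained in Proposition~\ref{prop:norm}. By the same proposition and a union bound, there is a point $A$ at which $\|Y_{vw}\|<1/N$ for all $v,w$. It suffices to show that $d\Phi_A$ has rank at least $\edim$.

Let $\mathcal L\subseteq\A$ be the subspace of all $B$ such that, for every pair $v<w$,
\[
\langle A_{w,a},B_{w,b}\rangle=0\qquad(1\le a,b\le m_{vw}),
\]
where the slices are taken along the leg $vw$. The sum of the equations with $a=b$ is $\langle A_w,B_w\rangle=0$, whichever $v$ is used. So each $w\ge2$ imposes at most $1+\sum_{v<w}(m_{vw}^2-1)$ independent conditions, and $\dim\mathcal L\ge\edim$.

Let $0\ne B\in\mathcal L$. By \eqref{eq:H}, $\langle B_v,H_{vw}B_w\rangle=0$ for $v<w$, and by taking adjoints also for $v>w$. Therefore
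\[
\Big\|\sum_vU_vB_v\Big\|^2=\sum_v\|B_v\|^2+\sum_{v,w}\langle B_v,Y_{vw}B_w\rangle
>\sum_v\|B_v\|^2-\frac1N\Big(\sum_v\|B_v\|\Big)^2\ge0 .
\]
Thus $B\mapsto\sum_vU_vB_v$ is injective on $\mathcal L$. This map has the same image as $d\Phi_A$.
\end{proof}

\subsection{Uniqueness of the network}
Regularity says that the gauge orbit is open in a general fibre. To exclude other components, we use \eqref{eq:recover} to raise the physical dimensions until the network is supercritical. The last step is then the fundamental theorem for injective networks (cf.\ \cite{mgpsc}), whose short proof we include.

\begin{lemma}\label{lem:injective}
Suppose that all $A_v$ and $A'_v$, viewed as $n_v\times M_v$ matrices, have rank $M_v$. If $\Phi(A)=\Phi(A')$, then $A'\in\G A$.
\end{lemma}

\begin{proof}
We have $\Phi(A)=(\bigotimes_vA_v)\Psi$, where $\Psi\in\bigotimes_vW_v$ is the product of the identity tensors of the pairs $vw$. The flattening of $\Phi(A)$ at $v$ has image $\im A_v$. Hence $A_v'=A_vg_v$ with $g_v\in\operatorname{GL}(W_v)$, and $\bigotimes_vg_v$ fixes $\Psi$.

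For $v\ne w$, consider the set of $X\in\operatorname{End}(W_v)$ such that $X\Psi=X'\Psi$ for some $X'\in\operatorname{End}(W_w)$. The tensor $X'\Psi$ has the identity tensors of the pairs $vx$, $x\ne w$, as factors. So this set is the algebra $\operatorname{End}(\C^{m_{vw}})\otimes I$. By its definition it is preserved under conjugation by $g_v$. Automorphisms of a matrix algebra are inner, and these algebras together generate $\operatorname{End}(W_v)$. Therefore $g_v=t_v\bigotimes_wg_{vw}$ for some matrices $g_{vw}$ and a scalar $t_v$. As $\Psi$ is fixed, each $g_{vw}g_{wv}^{\mathsf T}$ is a scalar matrix. After adjusting the $t_v$, we may assume that $\det g_{vw}=1$ and $g_{wv}=g_{vw}^{-\mathsf T}$. Then $\prod_vt_v=1$.
\end{proof}

\begin{proposition}\label{prop:unique}
Suppose that a format satisfies \eqref{eq:thin}, that $n_w\ge2$ for all $w$, and that lowering any one $n_w$ by one gives a regular format. Then $\Phi^{-1}(\Phi(A))=\G A$ for general $A$.
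\end{proposition}

\begin{proof}
It suffices to find a dense open set $\Omega\subseteq\A$ in which any two points with the same image are gauge equivalent. Indeed, by (F1) the fibre through a general point is then the closure of its orbit, and this orbit is closed by Lemma~\ref{lem:free}.

We argue by induction on the number of vertices with $n_w<M_w$. If there is none, Lemma~\ref{lem:injective} applies. Otherwise fix such a vertex $w$, and consider the larger format in which $n_w$ is replaced by $M_w$. By Lemma~\ref{lem:monotone} it satisfies the hypotheses, so the conclusion holds for it.

For $A\in\A$, let $A^+$ be the network of the larger format obtained by replacing $A_w$ with the identity matrix. In the larger format a general tensor at $w$ is an invertible matrix. The property that the fibre is a single orbit is preserved by the action of $\operatorname{GL}(M_w)$ on the physical leg at $w$. Hence the fibre through $A^+$ is $\G A^+$ for general $A$. Choose $\Omega$ so that, for $A\in\Omega$, this holds, $E_w$ is injective, $\im d\Phi_A$ is the tangent space at $\Phi(A)$, and
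\[
\im E_w=\{y:\ \C^{n_w}\otimes y\subseteq\im d\Phi_A\}.
\]
This is possible by (F1) and by Lemma~\ref{lem:monotone}, applied to the format with $n_w-1$.

Let $A,A'\in\Omega$ have the same image. Then $\im d\Phi_A=\im d\Phi_{A'}$, so the corresponding maps $E_w$ and $E'_w$ have the same image. Write $E_w=E_w'X$ with $X\in\operatorname{GL}(W_w)$. Let $A''$ be obtained from $A'$ by replacing $A_w'$ with the tensor whose slices are $X\mathbf e_1,\dots,X\mathbf e_{M_w}$. By \eqref{eq:env}, $\Phi(A'')=\Phi(A^+)$. Hence $A''=gA^+$ for some $g\in\G$. Now $g^{-1}A'$ and $A$ agree at all vertices other than $w$ and have the same image. Since $E_w$ is injective, they are equal.
\end{proof}

\section{The general case}\label{sec:general}
We now reduce a separated format to one whose vertices are all stable, and then show that almost all formats are separated.

\subsection{Contraction of the minimum cuts}
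Let $(\mathbf m,\mathbf n)$ and $P$ be as in Theorem~\ref{thm:main}, and put $K:=K(N,P)$. The first lemma is the uncrossing argument of Gomory and Hu \cite{gh}.

\begin{lemma}\label{lem:partition}
Any two of the sets $S_v$ are nested or disjoint. Hence the maximal ones $V_1,\dots,V_p$ partition $V$.
\end{lemma}

\begin{proof}
For $S,S'\subseteq V$, comparing the contributions of each pair of nodes gives
\[
\ell(S)+\ell(S')\ge\ell(S\cap S')+\ell(S\cup S'),\qquad
\ell(S)+\ell(S')\ge\ell(S\setminus S')+\ell(S'\setminus S).
\]
Suppose that $w\in S_v$. As $\ell(S_v\cup S_w)\ge\ell(S_v)$, the first inequality gives $\ell(S_v\cap S_w)\le\ell(S_w)$. The minimizer $S_w$ is unique, so $S_w\subseteq S_v$. The case $v\in S_w$ is symmetric. If $w\notin S_v$ and $v\notin S_w$, then $\ell(S_w\setminus S_v)\ge\ell(S_w)$, and the second inequality gives $\ell(S_v\setminus S_w)\le\ell(S_v)$. So $S_v\setminus S_w=S_v$.
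\end{proof}

The \emph{contracted format} has vertices $1,\dots,p$, bond dimensions $\mu_{ij}$ and physical dimensions $\prod_{v\in V_i}n_v$. It has the same ambient space as the original format.

\begin{proposition}\label{prop:contract}
The original and the contracted format define the same variety. If $p\ge2$, every vertex of the contracted format is stable.
\end{proposition}

\begin{proof}
Write $V_i=S_{v_i}$. A set of parts that properly contains $\{V_i\}$ has a union $S$ with $v_i\in S\ne S_{v_i}$. Its capacity is $c(S)\ge Kc(V_i)$. Since $c(V_i)\le P$ and $K\ge K(p,P)$, the second assertion follows.

For the first, it is enough to show that contracting the bonds inside $V_i$ produces every tensor in the corresponding space of dimension $c(V_i)$. This is clear if $|V_i|=1$. Otherwise merge all nodes outside $V_i$, including $o$, into one node $s$, and multiply the dimensions of parallel legs. The space in question is $\A_s$. Tensors at the vertices of $V_i\setminus\{v_i\}$ define, by contraction, a linear map $F:\A_{v_i}\to\A_s$.

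Now regard $v_i$ as the root of this network and $s$ as an ordinary vertex. The transpose of $F$ is then the map $D_s$. A set of vertices properly containing $\{s\}$ is the complement of a set $S$ with $v_i\in S\subsetneq V_i$. Its capacity is $c(S)\ge Kc(V_i)$, while $s$ has capacity $c(V_i)\le P$. The network has $|V_i|\le N$ vertices, so $s$ is stable. By Proposition~\ref{prop:norm}, $D_s$ is injective for general tensors, and then $F$ is surjective.
\end{proof}

\begin{example}\label{ex:clusters}
Arrange $r\ge4$ copies of the complete graph on four vertices in a cycle, and join consecutive copies by one edge. Let $n_v=t$ for all vertices and $m_{vw}=t^4$ for all edges. One copy has capacity $t^{12}$. A set that splits a copy has capacity at least $t^{13}$, and a union of several copies has capacity at least $t^{16}$. For large $t$, Theorem~\ref{thm:main} gives
\[
\dim\TNS(\mathbf m,\mathbf n)=rt^{12}-rt^8+1,
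\]
whereas both \eqref{eq:edim} and the dimension of the ambient space are at least $t^{16}$.
\end{example}

\subsection{Almost all formats are separated}
Fix the graph $\Gamma$. Choose its bond and physical dimensions independently in $\{1,\dots,t\}$, the value $j$ having probability proportional to $1/j$. A set of formats has \emph{logarithmic density one} if its probability tends to one as $t\to\infty$. This distribution gives comparable weight to all orders of magnitude of the dimensions.

\begin{proposition}\label{prop:density}
The hypothesis of Theorem~\ref{thm:main} fails with probability $O(\log\log t/\log t)$, where the constant depends only on $N$.
\end{proposition}

\begin{proof}
Every minimum cut has capacity at most $c(V)\le t^N$. So we may take $P=t^N$, and $K=K(N,P)$ satisfies $\log K=O(\log\log t)$. If the format is not $K$-separated, there are distinct nonempty sets $S,S'$ with $K^{-1}<c(S)/c(S')<K$. Some vertex $v$ lies in exactly one of them. Given all other dimensions, $n_v$ is then confined to an interval $(a,K^2a)$. This has probability at most $(1+2\log K)/\log t$. There are fewer than $4^N$ pairs $(S,S')$.
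\end{proof}

Likewise, suppose that $m_{xy}=t^{a_{xy}+o(1)}$ for fixed exponents $a_{xy}\ge0$. If the numbers $a(S)$ are pairwise distinct, which excludes finitely many hyperplanes of exponents, then Theorem~\ref{thm:main} applies for all large $t$.

\section{Final remarks}\label{sec:remarks}

\subsection{Constant bond and physical dimensions}\label{sec:constant}
For well connected regular graphs, only the two extreme partitions occur.

\begin{proposition}\label{prop:constant}
Let $\Gamma$ be $k$-regular and $k$-edge-connected, $k\ge2$. Let all bond dimensions be $m$ and all physical dimensions be $n\ge2$. Put $P:=nm^k$ and $K:=2K(N,P)$.
\begin{enumerate}[\rm(1)]
\item If $P\ge Kn^N$, then $\TNS(\mathbf m,\mathbf n)$ is the whole space.
\item Let $n^N\ge KP$. Suppose either that $n\ge K$, or that $m\ge K$ and every cut of $\Gamma$ with at least two vertices on each side has more than $k$ edges. Then
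\[
\dim\TNS(\mathbf m,\mathbf n)=Nnm^k-\frac{Nk}2(m^2-1)-N+1,
\]
and a general network is determined by its tensor up to gauge.
\end{enumerate}
\end{proposition}

\begin{proof}
A nonempty set $S\ne V$ has $c(S)\ge n^{|S|}m^k\geq P$. In case (1) this gives $S_v=V$ for all $v$, with margin $K$. In case (2) we check that $c(S)\ge KP$ whenever $|S|\ge2$. This is assumed for $S=V$, and it is clear if $n\ge K$. Under the other assumption it is clear for $|S|\le N-2$. For $|S|=N-1$ we have $c(S)/P=n^{N-2}\ge n^{(N-1)/2}\ge K$, because $N\ge3$ and $n^{N-1}\ge Km^k\geq K^2$. Now apply Theorems~\ref{thm:main} and \ref{thm:unique}.
\end{proof}

For a ring of fixed length $N$, fixed $\varepsilon>0$ and large $n$, the dimension is thus $N(n-1)m^2+1$ for all $m\le n^{(N-1)/2-\varepsilon}$, and it is $n^N$ for $m\ge n^{(N-1)/2+\varepsilon}$. The supercritical range is $m\le n^{1/2}$.

The $L\times L$ torus, $L\ge3$, satisfies the conditions on cuts with $k=4$. Indeed, a cut has at least two edges in each row or column that it splits. If it splits at most two of these lines, all unsplit lines lie on one side, and the other side is a single vertex. Take $n=2$, and let $m\to\infty$ with $L=m^{o(1)}$, so that $K=m^{o(1)}$. Then part (2) applies for $m\le2^{(1/4-\varepsilon)L^2}$, and part (1) applies for $m\ge2^{(1/4+\varepsilon)L^2}$.

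\subsection{Cycles with bond dimension two}
Lemma~\ref{lem:monotone} also settles some formats that are too small to be separated. It is conjectured in \cite{bdg} that cycles with bond dimension two have the expected dimension, apart from a list of exceptions with three or four vertices.

\begin{proposition}\label{prop:two}
On a cycle of length $N\ge5$ with all bond dimensions two, every format with $n_v\ge2$ for all $v$ is regular. Its variety has dimension $4\sum_v(n_v-1)+1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:monotone} we may assume that all $n_v=2$. The slices are $2\times2$ matrices $A_v^1,A_v^2$, and the coordinates of $\Phi(A)$ are the traces $\tr(A_1^{j_1}\cdots A_N^{j_N})$. For general $A$ the slices are invertible, and their products along any arc of at least two vertices span all $2\times2$ matrices. (For two vertices, take the matrix units of one column and those of the matching row.) This gives (R1). An element of $\mathfrak g$ is a family of matrices $X_v$, $v\in\mathbb Z/N\mathbb Z$, modulo a common scalar matrix, and it annihilates $A$ when $X_{v-1}A_v^j=A_v^jX_v$ for all $v,j$. In that case $X_0$ commutes with all products around the cycle. So it is scalar, and all $X_v$ are equal. This gives (R2).

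It remains to find a point where $d\Phi$ has rank at least $\edim=4N+1$. Consider
\[
A_v^1=\begin{bmatrix}1&0\\0&a_v\end{bmatrix},\qquad
A_v^2=\begin{bmatrix}s_v&b_v\\1&t_v\end{bmatrix}
\]
at the point $a_v=s_v=t_v=0$, $b_v=1$. Let $\Phi_J$ be the coordinate with $j_v=2$ exactly for $v\in J$. If $J$ lies in an arc of three vertices, the product over the other $N-3\ge2$ vertices is $\operatorname{diag}(1,0)$ to first order. Hence $\Phi_\emptyset=1$, $d\Phi_\emptyset=0$, and
\[
d\Phi_{\{v\}}=ds_v,\quad d\Phi_{\{v,v+1\}}=db_v,\quad d\Phi_{\{v-1,v+1\}}=da_v,\quad
d\Phi_{\{v-1,v,v+1\}}=dt_v+ds_{v-1}+ds_{v+1}.
\]
So the $4N$ parameters give independent tangent vectors with vanishing coordinate $\Phi_\emptyset$. Rescaling one tensor gives one more.
\end{proof}

\subsection{Nearly tied cuts}
Some margin is needed in Theorem~\ref{thm:main}. Take a triangle with $m_{12}=m_{13}=m\ge2$, $m_{23}=r\ge2$ and $\mathbf n=(2,mr,mr)$. This format is $2$-separated, with $S_v=\{v\}$ for all $v$. However, by the main theorem of \cite{bg} its dimension is $\edim-(m-1)(r^2-1)$. We do not know whether $K(N,P)$ can be replaced by a constant depending only on $N$, and the dimension problem for general formats with nearly tied cuts remains open.

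\end{document}
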